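\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Rin}{R_{\mathsf{in}}}
\newcommand{\Rout}{R_{\mathsf{out}}}
\newcommand{\Sin}{\Sigma_{\mathsf{in}}}
\newcommand{\Sout}{\Sigma_{\mathsf{out}}}
\newcommand{\Cout}{C_{\mathsf{out}}}

\title{A Short Proof of the Tight Generalized\\ Singleton Bound for List Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is $(\rho,\ell,L)$ list recoverable if no choice of $\ell$ symbols per coordinate matches $L+1$ codewords on a $1-\rho$ fraction of the coordinates each. Brakensiek, Chen, Putterman, and Zhang recently showed that the optimal rate of such codes over large alphabets is $R^*=\frac{L+1-\ell}{L}-\frac{L+1}{L}\rho$.

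We give a short, self-contained proof of their theorem. The upper bound decides in advance which codewords will supply each input list. This removes the case analysis and the balancing step of the original proof. The matching codes come from classical expurgation once one counts input lists, so agreement hypergraphs are not needed. Both finite-length bounds improve, and the required alphabet size no longer depends on $L$.

We also simplify their second result, a list-size barrier for Alon--Edmonds--Luby (AEL) codes. The proof is again self-contained, allows a smaller outer rate, and works for every regular bipartite graph of large degree, whether or not it expands.
\end{abstract}

\section{Introduction}

List recovery is the variant of list decoding in which the decoder receives several candidate symbols for each coordinate. Throughout, $\Sigma$ is an alphabet of size $q\ge2$, the numbers $n\ge1$ and $L\ge\ell\ge1$ are integers, and $\rho\in[0,1]$. We say that lists $S_1,\dots,S_n\subseteq\Sigma$ \emph{capture} a word $c\in\Sigma^n$ if $c[i]\in S_i$ for at least $(1-\rho)n$ coordinates $i$. A code $C\subseteq\Sigma^n$ is \emph{$(\rho,\ell,L)$ list recoverable} if lists of size at most $\ell$ never capture more than $L$ of its codewords. Its \emph{rate} is $\frac1n\log_q|C|$.

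\begin{question}\label{q:rate}
Over a large alphabet, how high can the rate of a $(\rho,\ell,L)$ list-recoverable code be?
\end{question}

For $\ell=1$ the answer is the generalized Singleton bound of Shangguan and Tamo \cite{ST20}. Goldberg, Shangguan, and Tamo \cite{GST24} gave an upper bound for all $\ell$, which is not tight in general. Brakensiek, Chen, Putterman, and Zhang \cite{BCPZ26} then settled Question~\ref{q:rate}. The answer is
\[
R^*:=\frac{L+1-\ell}{L}-\frac{L+1}{L}\,\rho .
\]
Our main purpose is to give a simpler proof of their theorem, which we obtain in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{BCPZ26}}, with explicit thresholds]\label{thm:intro}
Suppose that $R^*\ge0$, and let $\eps>0$.
\begin{enumerate}
\item If $n\ge(L+1)/\eps$, then no code of rate at least $R^*+\eps$ is $(\rho,\ell,L)$ list recoverable.
\item If $q\ge(\ell+1)^{3/\eps}$, then for every $n$ some code of rate at least $R^*-\eps$ is $(\rho,\ell,L)$ list recoverable.
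\end{enumerate}
\end{theorem}

The entire proof is in Section~\ref{sec:gsb}. It also gives the finite-length statements \cite[Theorem 3.2 and Corollary 3.9]{BCPZ26}, with smaller losses. The upper bound on $|C|$ drops from $q^{R^*n+5L}$ to $Lq^{R^*n+2}$. In the existence statement, the rate loss for large $n$ drops from $(L+1)\log_q(L+1)$ to $(1+\frac1L)\log_q(\ell+1)$.

\paragraph{Earlier ideas that we use.}
As in \cite{BCPZ26}, the upper bound finds a base codeword and $L$ partners, each agreeing with it on its own set of coordinates. For perfect hash families, which are the case $\rho=0$ and $\ell=L$, this configuration goes back at least to Blackburn and Wild \cite{BW98}. Removing one codeword from each fiber of a projection is a device used by Shangguan and Ge \cite{SG16} for separating hash families. Our way of distributing coordinates is McNaughton's wrap-around rule from scheduling \cite{McN59}. What we add is the order of the choices: the suppliers of the lists come first, and the agreement sets are fitted to them.

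The existence proof is the standard expurgation argument for list decoding \cite{Eli91}, \cite[Theorem 5.5]{Gur04}, combined with the count of input lists from the list-recovery capacity theorem (see \cite[Theorem 3.1]{RV25}). We claim no novelty for that method. The observation is that it already reaches $R^*$.

\subsection{The AEL Framework}

The codes in Theorem~\ref{thm:intro} are not explicit. A common route to explicit codes is the construction of Alon, Edmonds, and Luby \cite{AEL95}, which concatenates an outer code with short inner codes and regroups the symbols along a bipartite graph. The second result of \cite{BCPZ26} limits what this route can guarantee.

\begin{theorem}[Informal, see Corollary~\ref{cor:ael}]\label{thm:intro-ael}
Fix $\ell\ge2$, the inner rate, and a small $\eps>0$. Suppose that the outer code has rate at least $1-\ell^{-1/\eps}$, or is additive and has rate at least $1-2\eps$. If the graph has large enough degree, then for some choice of inner encoders the AEL code, of rate $R$, is not $(1-R-\eps,\ell,\ell^{\lfloor R/(2\eps)\rfloor}-1)$ list recoverable.
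\end{theorem}

In \cite{BCPZ26} the graph must be a good spectral expander, which is a stronger assumption (Remark~\ref{rem:expander}). Our proof keeps their outline, including the product-shaped list inspired by \cite{CZ25}, and simplifies its two main ingredients. It is given in Section~\ref{sec:ael} and is independent of Section~\ref{sec:gsb}.

\section{Technical Overview}

\subsection{Generalized Singleton Bound for List Recovery}

\paragraph{The upper bound.}
The proof in \cite{BCPZ26} begins with the agreements. It forms $L$ blocks of coordinates and takes cyclic unions of them as agreement sets. It then splits into cases according to whether the blocks cover $[n]$, balances the lists on the uncovered coordinates, and estimates how often each codeword is matched.

We begin with the lists, which have $\ell n$ slots in total. Suppose that each of $c_0,\dots,c_L$ needs $t$ matches. We give $t$ slots to $c_0$ and only $t-k$ slots to each other $c_j$. There are then automatically $k$ coordinates where $c_0$ has a slot and $c_j$ has none. If $c_j$ equals $c_0$ there, it gains its $k$ missing matches. Here is an example with $\ell=L=2$, $n=7$, $t=6$, and $k=2$.
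\[
\begin{array}{c|ccccccc}
 &1&2&3&4&5&6&7\\ \hline
c_0&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet& \\
c_1&\bullet&\bullet&\bullet&=&=& &\bullet\\
c_2&=&=& &\bullet&\bullet&\bullet&\bullet
\end{array}
\]
A bullet means that the codeword puts its symbol in the list, and $=$ means that it agrees with $c_0$. The slots suffice when $t+L(t-k)\le\ell n$. For $t=(1-\rho)n$, this inequality is exactly $k\ge R^*n$.

\paragraph{The lower bound.}
Like \cite{BCPZ26}, we sample a random code and delete a word from each bad set of $L+1$ words. Their proof defines a weight on agreement hypergraphs, proves a tail bound for it by counting set partitions, and converts the resulting weight bound into list recoverability. We count bad sets straight from the definition: choose the lists, then choose $L+1$ words that they capture. Their intermediate weight bound \cite[Theorem 3.6]{BCPZ26} carries further information, which we neither need nor reprove.

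\subsection{AEL Impossibility}

Following \cite{BCPZ26}, we find an $\ell\times\dots\times\ell$ box in the outer code. We then choose the encoders so that many AEL symbols depend on only one side of the box. The original proof obtains the box from Erd\H{o}s's hypergraph theorem \cite{Erd64}, applied to blocks of equal length. If the block lengths grow geometrically, the induction behind that theorem needs only one use of the pigeonhole principle per step, and it tolerates a lower outer rate. The original proof also applies the expander mixing lemma to arbitrary sets of right vertices. Since these sets are ours to choose, we take them at random and need no expansion.

\section{The Tight Generalized Singleton Bound}\label{sec:gsb}

\subsection{The Upper Bound}

\begin{theorem}\label{thm:upper}
Let $t=\lceil(1-\rho)n\rceil$, and let $k$ be the least nonnegative integer such that
\begin{equation}\label{eq:slots}
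t+L(t-k)\le\ell n .
\end{equation}
Then every $(\rho,\ell,L)$ list-recoverable code $C\subseteq\Sigma^n$ has $|C|\le Lq^k$.
\end{theorem}

\begin{proof}
Since $t\le n$, we have $k\le t$. Write the sequence $1,2,\dots,n$ out $\ell$ times in a row. By \eqref{eq:slots}, we can cut from it one segment of length $t$ followed by $L$ segments of length $t-k$. No segment is longer than $n$, so none repeats an entry. We thus get sets $B_0,\dots,B_L\subseteq[n]$, with $|B_0|=t$ and $|B_j|=t-k$ for $j\ge1$, such that each coordinate lies in at most $\ell$ of them. For each $j\ge1$, choose a set $K_j\subseteq B_0\setminus B_j$ of size $k$.

Suppose that $|C|>Lq^k$. In round $j=1,\dots,L$, group the remaining codewords by their restriction to $K_j$, and remove one codeword from each nonempty group. Each round removes at most $q^k$ codewords, so some codeword $c_0$ survives all rounds. Let $c_j$ be the codeword removed from the group of $c_0$ in round $j$. Then $c_0,\dots,c_L$ are distinct, and $c_j$ agrees with $c_0$ on $K_j$.

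The lists
\[
S_i=\{c_j[i] : 0\le j\le L,\ i\in B_j\}
\]
have size at most $\ell$. They match $c_0$ on $B_0$, and for $j\ge1$ they match $c_j$ on $B_j\cup K_j$. Each of these sets has size $t$, so the lists capture $L+1$ codewords, a contradiction.
\end{proof}

\begin{corollary}\label{cor:upper}
If $R\ge\max\{R^*,0\}$, then every $(\rho,\ell,L)$ list-recoverable code $C\subseteq\Sigma^n$ has
\[
|C|<Lq^{Rn+2}\le q^{Rn+L+1}.
\]
\end{corollary}

\begin{proof}
If $k>0$, then $k-1$ violates \eqref{eq:slots}, so $L(k-1)\le(L+1)t-\ell n-1<LR^*n+L$. Hence $k<Rn+2$, which also holds if $k=0$. Apply Theorem~\ref{thm:upper} and use $L\le 2^{L-1}\le q^{L-1}$.
\end{proof}

This proves part 1 of Theorem~\ref{thm:intro}. It also implies \cite[Theorem 3.2]{BCPZ26}, where the bound is $q^{Rn+5L}$.

\begin{remark}
If $\ell=1$, $\rho\le\frac{L}{L+1}$, and $\rho n$ is an integer, then Theorem~\ref{thm:upper} reads $|C|\le Lq^{\,n-\lfloor(L+1)\rho n/L\rfloor}$. This is exactly the bound of \cite{ST20}, including its constant and its rounding.
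\end{remark}

\subsection{Tightness of the Bound}

\begin{theorem}\label{thm:lower}
There is a $(\rho,\ell,L)$ list-recoverable code $C\subseteq\Sigma^n$ with
\[
|C|\ge\tfrac12\,q^{R^*n}(\ell+1)^{-(1+1/L)n}.
\]
\end{theorem}

\begin{proof}
Call a set of $L+1$ words \emph{bad} if some choice of lists of size at most $\ell$ captures all of them. We may take the lists to be nonempty and write each as an $\ell$-tuple, allowing repetitions, so there are at most $q^{\ell n}$ choices. Each choice captures at most $V=(\ell+1)^nq^{\rho n}$ words. Indeed, a captured word is specified by giving, for each coordinate, either a position in the list or the mark ``miss'', and then the symbols at the at most $\rho n$ misses. Since $(L+1)!\ge2$, there are at most $\frac12q^{\ell n}V^{L+1}$ bad sets.

Define $p\in(0,1]$ by $p^Lq^{\ell n}V^{L+1}=q^n$. Select each word of $\Sigma^n$ independently with probability $p$, and then delete one word from each bad set that was selected in full. What remains is $(\rho,\ell,L)$ list recoverable, and its expected size is at least
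\[
pq^n-\tfrac12p^{L+1}q^{\ell n}V^{L+1}
=\tfrac12pq^n
=\tfrac12\,q^{R^*n}(\ell+1)^{-(1+1/L)n}.\qedhere
\]
\end{proof}

In particular $|C|\ge q^{R^*n}(\ell+1)^{-(2n+1)}$. As $2n+1\le3n$, this proves part 2 of Theorem~\ref{thm:intro}. As $\ell\le L$ and $2n+1\le(L+1)(n+3)$, it also gives
\[
\log_q|C|\ge Rn-(n+3)(L+1)\log_q(L+1)\qquad\text{for every }R\le R^*.
\]
Passing to a subcode yields \cite[Corollary 3.9]{BCPZ26}.

\section{AEL Lower Bound}\label{sec:ael}

\subsection{Preliminaries}

\paragraph{The construction.}
Let $G$ be a simple $D$-regular bipartite graph with $n$ vertices on each side, so that $n\ge D$. Write $\Gamma(u)$ for the neighborhood of a left vertex $u$. We are given an outer code $\Cout\subseteq\Sout^n$ of rate $\Rout$, whose coordinates are the left vertices. For each $u$ we are also given an inner code $C_u\subseteq\Sin^{\Gamma(u)}$ of rate $\Rin$ and size $Q:=|\Sout|\ge2$.

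\emph{Inner encoders} are bijections $\Enc_u\colon\Sout\to C_u$. An outer codeword $c$ labels each edge $uv$ with the symbol $\Enc_u(c[u])[v]$. For a right vertex $v$, let $\Phi(c)[v]\in\Sin^D$ be the tuple of labels on the edges at $v$. The map $\Phi$ is injective, and its image $\Phi(\Cout)$ is the \emph{AEL code}, of rate $\Rin\Rout$. An inner-encoder insensitive guarantee, in the sense of \cite{BCPZ26}, is one that holds for all inner encoders. To rule it out, it suffices to exhibit one bad choice.

\paragraph{Boxes.}
Fix $\ell\ge2$. A \emph{box} on disjoint sets $J_1,\dots,J_m\subseteq[n]$ is a set of words $U_1\times\dots\times U_m\times\{z\}$, where each $U_j\subseteq\Sout^{J_j}$ has size $\ell$ and $z$ is a fixed word on the remaining coordinates. We call a code \emph{additive} if its alphabet is an abelian group and the code is a subgroup.

\begin{lemma}\label{lem:box}
Let $s\ge1$ be an integer, let $C\subseteq\Sout^n$ satisfy $|C|\ge\ell Q^{n-s}$, and let $J_1,\dots,J_m\subseteq[n]$ be disjoint. Then $C$ contains a box on $J_1,\dots,J_m$ in each of the following cases:
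\begin{itemize}
\item[(a)] $|J_j|=\ell^{j-1}s$ for all $j$;
\item[(b)] $C$ is additive and $|J_j|=s$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $m$. For $m=0$ the claim is that $C$ is nonempty, which holds. For $m\ge1$, write $\Sout^n=X\times Y$ with $X=\Sout^{J_1}$. Count the pairs $(U,y)$ with $U\subseteq X$, $|U|=\ell$, and $U\times\{y\}\subseteq C$. A word $y\in Y$ with $d$ extensions in $C$ lies in $\binom d\ell\ge d-(\ell-1)$ such pairs. So there are at least $|C|-(\ell-1)|Y|\ge|Y|$ pairs. There are at most $Q^{\ell s}/\ell$ sets $U$, and hence for one of them
\[
C'=\{y\in Y:U\times\{y\}\subseteq C\}\qquad\text{satisfies}\qquad|C'|\ge\ell Q^{(n-s)-\ell s}.
\]
By induction, with $\ell s$ in place of $s$, the code $C'$ contains a box on $J_2,\dots,J_m$. Take its product with $U$.

(b) This case is as in \cite{BCPZ26}. The codewords supported on $J_j$ form the kernel of the restriction to $[n]\setminus J_j$, so there are at least $|C|/Q^{n-s}\ge\ell$ of them. Choose $\ell$ for each $j$. The sums of one chosen word for each $j$ form a box.
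\end{proof}

\subsection{Output List Size Lower Bound}

\begin{theorem}\label{thm:ael}
Fix integers $m,\ell\ge2$ and reals $0<\eps<\Rin\le\frac{m-1}{m}$ and $\Rout\le1$. There is a constant $D_0$ such that the following holds whenever $D\ge D_0$. Suppose that
\begin{itemize}
\item[(a)] $\Rout>1-\frac{\ell-1}{\ell^m-1}$, or
\item[(b)] $\Cout$ is additive and $\Rout>1-\frac1m$.
\end{itemize}
Then for some inner encoders, the AEL code is not $\bigl(1-\frac{m(\Rin-\eps)}{m-1},\ell,\ell^m-1\bigr)$ list recoverable.
\end{theorem}

\begin{proof}
Below, $o(1)$ refers to $D\to\infty$ and is uniform in the graph and the codes.

\emph{The right vertices.} Let $b=\frac{\Rin-\eps}{m-1}$, so that $mb<1$. For large $D$ we can choose disjoint sets $I_1,\dots,I_m$ of $\lceil bn\rceil$ right vertices each. Choose them uniformly at random, and let $I$ be their union. Put $N_{u,j}=\Gamma(u)\cap(I\setminus I_j)$, and call a left vertex $u$ \emph{good} if $|N_{u,j}|\le\Rin D-\ell$ for all $j$. Each $|N_{u,j}|$ is hypergeometric, with mean at most $(\Rin-\eps)D+m$ and variance at most $D$. By Chebyshev's inequality, $u$ fails to be good with probability at most $mD/(\eps D-m-\ell)^2=o(1)$. Fix a choice of $I_1,\dots,I_m$ with $(1-o(1))n$ good vertices.

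\emph{The box.} Let $M=1+\ell+\dots+\ell^{m-1}$ in case (a) and $M=m$ in case (b), so that $M(1-\Rout)<1$. Let $s=\lceil(1-\Rout)n\rceil+\ell$. Then $|\Cout|\ge\ell Q^{n-s}$, and for large $D$ there are at least $Ms$ good vertices. By Lemma~\ref{lem:box}, $\Cout$ contains a box $\mathcal B$ on disjoint sets $J_1,\dots,J_m$ of good vertices.

\emph{The encoders.} Let $u\in J_j$. Since $u$ is good, the pigeonhole principle gives at least $|\Sin|^\ell\ge\ell$ words of $C_u$ that agree on $N_{u,j}$. The words of $\mathcal B$ take at most $\ell$ values at $u$. Choose $\Enc_u$ to send these values to such agreeing words. Choose the remaining encoders arbitrarily.

Now fix $v\in I_j$, and consider the label of an edge $uv$ as $c$ ranges over $\mathcal B$. If $u$ lies in none of $J_1,\dots,J_m$, then the label is constant. If $u\in J_h$ with $h\ne j$, then it is again constant, because $v\in N_{u,h}$. So $\Phi(c)[v]$ depends only on the restriction of $c$ to $J_j$, and it takes at most $\ell$ values. Use these values as the list at $v$. All $\ell^m$ words of $\Phi(\mathcal B)$ then match the lists on the whole of $I$, and $|I|\ge mbn$.
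\end{proof}

\begin{corollary}\label{cor:ael}
Fix $\ell\ge2$, $0<\Rin,\Rout<1$, and $0<\eps<\Rin(1-\Rin)/4$. Put $m=\lfloor\Rin/(2\eps)\rfloor$ and $R=\Rin\Rout$. Suppose that $\Rout\ge1-\frac{1}{2\ell^{m-1}}$, or that $\Cout$ is additive and $\Rout>1-\frac{2\eps}{\Rin}$. If $D$ is large enough, then for some inner encoders the AEL code is not $(1-R-\eps,\ell,\ell^{\lfloor R/(2\eps)\rfloor}-1)$ list recoverable.
\end{corollary}

\begin{proof}
We have $m>\frac{2}{1-\Rin}-1>\frac1{1-\Rin}$, so $m\ge2$ and $\Rin\le\frac{m-1}m$. Since $\frac1{2\ell^{m-1}}<\frac{\ell-1}{\ell^m-1}$ and $\frac{2\eps}{\Rin}\le\frac1m$, Theorem~\ref{thm:ael} applies. Its conclusion implies the claim, because $m\ge\lfloor R/(2\eps)\rfloor$ and because $\Rin\ge2m\eps$ gives $\frac{m(\Rin-\eps)}{m-1}\ge\Rin+\eps\ge R+\eps$.
\end{proof}

\begin{remark}\label{rem:expander}
These statements imply \cite[Theorem 4.4 and Corollary 4.6]{BCPZ26}. The rate conditions there are the same for additive outer codes. For general outer codes they are $\Rout\ge1-\frac1{2m\ell^{m-1}}$ and $\Rout\ge1-\frac{\eps}{\Rin\ell^{m-1}}$ respectively, which are stronger than ours.

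In place of large $D$, those results assume that $n$ is large and that the second eigenvalue of $G$ is at most $\lambda D$ for a small constant $\lambda$. This forces $D$ to be large. Indeed, the eigenvalues of $G$ are the singular values of its biadjacency matrix $A$ together with their negatives. So $nD=\operatorname{tr}(AA^{\mathsf T})\le D^2+n\lambda^2D^2$, that is, $\frac1D\le\frac1n+\lambda^2$.
\end{remark}

\end{document}
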